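\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Quasi-spin wave quantum memories at finite filling:\\ exact zero modes and geometric squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the adiabatic storage of $n$ photons in $N$ atoms of $\Lambda$ type without the low excitation approximation. For all $n\le N$ we construct the $\lfloor n/2\rfloor+1$ collective states of zero eigenvalue and prove that a gap of at least $[\Omega^2+g^2(N-n+1)]^{1/2}$ separates them from the other collective states. In contrast to the bosonic limit, these states mix however slowly the control field is turned off. At filling $\nu=n/N<1$ the mixing is a two-mode squeezing of the bright polaritons, and the resonant, lossless storage fidelity is $4\sqrt{1-\nu}/(1+\sqrt{1-\nu})^2$ with a proven error $O(\sqrt n/N)$. The resonant memory is therefore faithful at large $N$ if and only if $n/N\to0$. Detuning and decay are included, and an explicit window of detunings restores perfect adiabatic storage up to $n=N$.
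\end{abstract}

\maketitle

A quantum memory for light must take an unknown state of a field mode, hold it in matter, and return it on demand. As multiphoton states become resources for quantum networks, it matters how many photons a memory of given size can accept. In the best known scheme an ensemble of $N$ atoms of $\Lambda$ type follows a dark state while a control field is turned off, and $n$ photons become $n$ quasi-spin wave excitations \cite{LYF,FL}. An exact dark state exists for every $n\le N$, which suggests that slow transfer is complete throughout this range \cite{FL,MF}.

On resonance, however, the dark state is not the only state of zero energy. Sun, Li and Liu \cite{SLL} found a dynamic symmetry in the limit of large $N$ and low excitation. They used it to construct further zero modes, which contain pairs of bright polaritons, and showed that adiabatic passage does not mix them. They singled out intermediate excitation as the difficult regime. Later extensions to more levels and more ensembles \cite{LZZS,LJLG}, and a recent study of storage capacity under disorder \cite{Yi}, keep the bosonic limit. At finite $N$, the exact dark state underlies proposals for generating Fock states \cite{Brown} and Dicke states \cite{LV}. Brown {\it et al.} \cite{Brown} noted that it is nondegenerate for almost all nonzero detunings, and estimated the errors in terms of the smallest Bohr frequency. Non-Abelian holonomies \cite{WZ} have been designed in related ensembles, using an additional control field \cite{LZZS} or zero modes in a Zeno subspace \cite{Chen}. To our knowledge, the holonomy of the original resonant memory has not been determined beyond the bosonic limit.

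In this letter we determine it. We first obtain all zero modes and a bound on the gap for arbitrary $N$ and $n\le N$. We then prove that at filling $\nu=n/N$ the adiabatic storage fidelity is
\begin{equation}
F=\frac{4\sqrt{1-\nu}}{(1+\sqrt{1-\nu})^2}+O\Big(\frac{\sqrt n}{N}\Big),
\label{main}
\end{equation}
uniformly for $\nu\le\nu_0$, where $\nu_0<1$ is arbitrary. The derivation gives the whole final state, also with detuning and decay. The absence of mixing found in Ref.~\cite{SLL} is recovered as $\nu\to0$.

We use the model of Ref.~\cite{SLL}. Each atom has a ground state $|b\rangle$, a metastable state $|c\rangle$ and an excited state $|a\rangle$, and is fixed at a site ${\bf j}$. With a quantized mode $a$ and a classical Rabi frequency $\Omega$,
\begin{equation}
H=\sum_{\bf j}\big(g\,a\,e^{\ii{\bf K}_{ba}\cdot{\bf j}}\sigma^{\bf j}_{ab}
+\Omega\, e^{\ii{\bf K}_{ca}\cdot{\bf j}}\sigma^{\bf j}_{ac}\big)+{\rm h.c.},
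\end{equation}
where $\sigma_{ab}=|a\rangle\langle b|$, $\sigma_{ac}=|a\rangle\langle c|$, and $g,\Omega\ge0$ are not both zero. The phases can be absorbed into the atomic states. Atoms that start in $|b\rangle$ then stay in the permutation symmetric subspace, to which all our statements refer. There the levels $|a\rangle,|b\rangle,|c\rangle$ are represented exactly by Schwinger bosons $A,b,C$ \cite{Brown}, and
\begin{equation}
H=A^\dagger L+L^\dagger A,\quad L=gR+\Omega C,\quad R=ab .
\end{equation}
Let $p=a^\dagger a$. The excitation number $n=p+A^\dagger A+C^\dagger C$ is conserved, and so is $\delta=b^\dagger b-p=N-n$. We have $R^\dagger R=p(p+\delta)$ and
\begin{align}
[L,L^\dagger]&=\Omega^2+g^2(2p+\delta+1)\ge\Gamma^2,\nonumber\\
\Gamma^2&\equiv\Omega^2+g^2(N-n+1).
\label{comm}
\end{align}

At fixed $\delta$, let $|p,q-p\rangle$ be the state with $p$ photons, $p+\delta$ atoms in $|b\rangle$ and $q-p$ atoms in $|c\rangle$. Let $\cV_q$ be the span of these states for $0\le p\le q$. A state with $n$ excitations is $\psi=\sum_{j=0}^n|j\rangle\otimes\psi_j$, where $j$ counts excited atoms and $\psi_j\in\cV_{n-j}$. Since $LL^\dagger\ge\Gamma^2$, the operator $L$ maps $\cV_q$ onto $\cV_{q-1}$. Its kernel is spanned by the known dark state \cite{FL,Brown}, which we normalize with a positive factor,
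\begin{equation}
d_q\propto\sum_{p=0}^q\frac{(-\Omega)^p g^{q-p}}{\sqrt{p!\,(p+\delta)!\,(q-p)!}}\,|p,q-p\rangle .
\label{dark}
\end{equation}

The gap follows from the components
$(H\psi)_j=\sqrt{j+1}\,L^\dagger\psi_{j+1}+\sqrt j\,L\psi_{j-1}$
and the elementary identity
\begin{align}
\|\sqrt{j+1}\,v_1+\sqrt j\,v_2\|^2={}&\|\sqrt j\,v_1+\sqrt{j+1}\,v_2\|^2\nonumber\\
&+\|v_1\|^2-\|v_2\|^2 .
\end{align}
Suppose $\psi$ has only odd $j$ components. Put $v_1=L^\dagger\psi_{j+1}$ and $v_2=L\psi_{j-1}$, drop the first term on the right, and sum over even $j$. This gives
\begin{equation}
\|H\psi\|^2\ge\sum_{j\ {\rm odd}}\langle\psi_j|[L,L^\dagger]|\psi_j\rangle\ge\Gamma^2\|\psi\|^2 .
\label{gap}
\end{equation}
Now $H$ exchanges odd and even $j$. As for any bipartite Hamiltonian \cite{Lieb}, its nonzero eigenvalues are, up to sign, singular values of the block that maps odd to even states. By Eq.~(\ref{gap}) this block is injective and {\it every nonzero eigenvalue has modulus at least $\Gamma$}. The bound is attained for $n=1$, and for every $n\ge1$ at $\Omega=0$. The number of zero modes is exactly $\sum_{j=0}^n(-1)^j(n-j+1)=\lfloor n/2\rfloor+1$.

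To construct them we define
\begin{equation}
G=L^\dagger(LL^\dagger)^{-1}L^\dagger,\qquad \alpha_i=2^{-i}\binom{2i}{i}^{1/2}.
\end{equation}
Because $LG=L^\dagger$ and $\sqrt{2i+1}\,\alpha_i=\sqrt{2i+2}\,\alpha_{i+1}$, the vectors
\begin{equation}
z_m=\sum_{i=0}^m(-1)^i\alpha_{m-i}\,|2m-2i\rangle\otimes G^i d_{n-2m}
\label{zm}
\end{equation}
with $0\le m\le n/2$ satisfy $Hz_m=0$. Their largest values of $j$ differ, so they form a basis of the kernel. They depend only on $\Omega/g$, and $z_0$ is the dark state. At $g=0$, $z_0$ is $(-1)^n$ times the $n$-photon input. At $\Omega=0$, $z_m$ has exactly $n-2m$ atoms in $|c\rangle$, so the $z_m$ are orthogonal there and only $z_0$ represents successful storage.

We turn to the adiabatic passage. Let $t=Ts$ with $0\le s\le1$, and let $g(s),\Omega(s)$ be smooth, with $g(0)=\Omega(1)=0$ and $\Omega/g$ nonincreasing. The mixing angle $\theta=\arctan(g\sqrt N/\Omega)$ then runs from $0$ to $\pi/2$. A one-photon detuning $\Delta$ and a decay rate $\gamma$ add $(\Delta-\ii\gamma/2)A^\dagger A$ to $H$, if we follow the branch without spontaneous emission. With a prime for $d/ds$, the state obeys
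\begin{equation}
\Psi'=-(\ii TH+\kappa A^\dagger A)\Psi,\qquad \kappa=(\gamma/2+\ii\Delta)T ,
\label{schr}
\end{equation}
with $\Psi(0)=z_0$. We let $T\to\infty$ at fixed $\kappa$. The model of Ref.~\cite{SLL} has $\kappa=0$. The projector $P$ on the kernel of $H$ is smooth by Eq.~(\ref{gap}), and the limiting state is determined by
\begin{equation}
P\psi=\psi,\qquad P(\psi'+\kappa A^\dagger A\psi)=0 .
\label{par}
\end{equation}
This is Kato's adiabatic theorem \cite{Kato} with a weak perturbation. To check it, put $\chi=H^{-1}(\psi'+\kappa A^\dagger A\psi)$, with the inverse taken on the range of $H$. Then $\psi+\ii\chi/T$ solves Eq.~(\ref{schr}) up to the residual $\ii(\chi'+\kappa A^\dagger A\chi)/T$. The evolution does not increase norms, so $\|\Psi-\psi\|=O(1/T)$. If $\nu\le\nu_0$ and the functions $g\sqrt N$ and $\Omega$ are held fixed, then $H'$ and $H''$ are $O(n\Gamma)$, and the gap bound makes this error $O(n^2/\Gamma T)$. The storage fidelity is $F=|\langle z_0|\psi\rangle|^2$ at $s=1$.

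Mixing already occurs for two photons. For $n=2$ the vector
\begin{equation}
y=|2\rangle|0,0\rangle-|0\rangle|0,2\rangle-\sqrt{1-1/N}\,|0\rangle|2,0\rangle
\end{equation}
is annihilated by $H$ for all $g$ and $\Omega$. At $\kappa=0$, both $y$ and the real unit vector $y_\perp$ orthogonal to it in the two-dimensional kernel solve Eq.~(\ref{par}). The overlap of $z_0$ with $y/\|y\|$ changes from $-[(N-1)/(3N-1)]^{1/2}$ to $-[N/(3N-1)]^{1/2}$. Its overlap with $y_\perp$ keeps its sign, since $y$ contains excited atoms and is never parallel to $z_0$. Hence, exactly,
\begin{equation}
F_{n=2}=\frac{N\big(\sqrt{N-1}+\sqrt{4N-2}\big)^2}{(3N-1)^2}<1 ,
\label{two}
\end{equation}
and $1-F_{n=2}\simeq1/(8N^2)$ at large $N$.

For general $1\le n\le\nu_0N$ we solve Eq.~(\ref{par}) by building bosonic modes on the exact dark states. Only $\Omega/g$ matters, so we set $g=1$ for this calculation. Define the mean populations $\bar p\in[0,n]$ and $\bar c=n-\bar p$, and a frequency $\epsilon$, by
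\begin{equation}
\Omega^2\bar c=\bar p(\bar p+\delta),\qquad \epsilon^2=\Omega^2+2\bar p+\delta .
\label{mean}
\end{equation}
With $x=p-\bar p$ and $B=L/\epsilon$ we have
\begin{equation}
[B,B^\dagger]=1+\xi,\qquad \xi=(2x+1)/\epsilon^2 .
\end{equation}
The errors will be measured by
\begin{equation}
h=\sqrt n/\epsilon^2,\qquad \eta=\sqrt n/\epsilon^3 .
\end{equation}
In treating $z_m$ we need only the spaces $\cV_q$ with $n-2m-4\le q\le n+4$, and all operators are restricted to them. The symbol $\cO(X)$ denotes a quantity whose norm is at most $X$ times a polynomial in $m$ that depends only on $\nu_0$. Since $\epsilon^2\ge\delta\ge(1-\nu_0)N$, we have $n/\epsilon^2=\cO(1)$, $C=\cO(\sqrt n)$, $R=\cO(\epsilon\sqrt n)$ and $\xi=\cO(1)$. Also $1+\xi\ge K_0$ for a constant $K_0>0$ that depends only on $\nu_0$.

We use the polar decomposition familiar from the phase operator \cite{SG},
\begin{equation}
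B^\dagger=WM,\quad M=(BB^\dagger)^{1/2},\quad u_{k,l}=W^kd_l .
\end{equation}
Here $W$ maps $\cV_q$ isometrically onto the complement of $d_{q+1}$ in $\cV_{q+1}$. The $u_{k,l}$ with $k+l=q$ are therefore an exact orthonormal basis of $\cV_q$. Vectors with a negative index are read as zero. From $M^2=B^\dagger B+1+\xi$ we get $M^2\ge K_0$ and $\|Bv\|\le\|B^\dagger v\|=\|Mv\|$ for any $v$. It follows that $G=WM^{-1}B^\dagger$ obeys $\|G\|\le1$.

The first step is to bound the fluctuation $x$. The identity $R^\dagger R-\Omega^2C^\dagger C=L^\dagger R-\Omega C^\dagger L$ reads, on $\cV_q$,
\begin{align}
&(\epsilon^2+x)x+\Omega^2(n-q)=\epsilon(B^\dagger R-\Omega C^\dagger B)\nonumber\\
&\qquad\qquad=\epsilon^2B^\dagger B-\epsilon\Omega(B^\dagger C+C^\dagger B).
\label{id}
\end{align}
In the first line we use $\epsilon^2+x\ge\epsilon^2/2$, $\Omega\le\epsilon$, and $B^\dagger R=RB^\dagger-(2p+\delta+1)/\epsilon$. This gives $\|xv\|\le\cO(\sqrt n)\|Mv\|$. Next we apply this bound to $xv$, using $B^\dagger x=xB^\dagger-R^\dagger/\epsilon$ and
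$\|MB^\dagger v\|^2=\|M^2v\|^2+\langle B^\dagger v|(1+\xi)|B^\dagger v\rangle$.
Altogether,
\begin{equation}
xM^{-1}=\cO(\sqrt n),\ \ x^2M^{-2}=\cO(n),\ \ \xi M^{-1}=\cO(h).
\label{rel}
\end{equation}
Iterating $M^2=WM^2W^\dagger+1+\xi$ down to $W^\dagger d_l=0$ gives
\begin{equation}
(M^2-k-1)u_{k,l}=\sum_{i=0}^kW^i\xi\,u_{k-i,l}.
\end{equation}
Since $\xi=\cO(1)$, both $M^2u_{k,l}$ and $Mu_{k,l}$ are $\cO(1)$. By Eq.~(\ref{rel}) the right side is then $\cO(h)$. Dividing by $M+\sqrt{k+1}$ we find
\begin{align}
Mu_{k,l}&=\sqrt{k+1}\,u_{k,l}+\cO(h),\nonumber\\
B^\dagger u_{k,l}&=\sqrt{k+1}\,u_{k+1,l}+\cO(h),\label{ladder}\\
Bu_{k,l}&=\sqrt k\,u_{k-1,l}+\cO(h).\nonumber
\end{align}
In terms of $w_{i,l}=\alpha_iu_{2i,l}$ these imply
\begin{equation}
Gw_{i,l}=w_{i+1,l}+\cO(h),\quad G^id_l=w_{i,l}+\cO(h).
\label{Gw}
\end{equation}
The errors only add under iteration because $\|G\|\le1$.

The second step is to show that $C$ acts as a classical amplitude. We have $[C,B]=0$, $[C,B^\dagger]=\Omega/\epsilon$ and $[C,M^2]=(\Omega/\epsilon)MW^\dagger$. Write $M^{-1}=\frac2\pi\int_0^\infty S_\tau\,d\tau$ with $S_\tau=(M^2+\tau^2)^{-1}$. Then
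\begin{align}
[C,W]&=\frac\Omega\epsilon\Big(M^{-1}-\frac2\pi\int_0^\infty WM^2S_\tau W^\dagger S_\tau\,d\tau\Big),\nonumber\\
[C,W^\dagger]&=-\frac{2\Omega}{\pi\epsilon}\int_0^\infty MS_\tau W^\dagger MS_\tau W^\dagger\,d\tau .
\end{align}
Both integrands have norm at most $(K_0+\tau^2)^{-1}$, so both commutators are $\cO(1)$.

On dark states, Eq.~(\ref{dark}) gives $Cd_l=\|Cd_l\|\,d_{l-1}$. The right side of Eq.~(\ref{id}) has zero expectation in $d_l$, and $\langle x^2\rangle=\cO(n)$ there. Thus $\langle x\rangle=\cO(1)$ and $\|Cd_l\|^2=l-\bar p-\langle x\rangle=\bar c+\cO(1)$. The component of $C^\dagger d_l$ along $d_{l+1}$ is $\|Cd_{l+1}\|$, and the remainder is $WW^\dagger C^\dagger d_l=(\Omega/\epsilon)WM^{-1}d_l=\cO(1)$. Commuting $C$ and $C^\dagger$ through $W^k$, we obtain
\begin{align}
Cu_{k,l}&=\sqrt{\bar c}\,u_{k,l-1}+\cO(1),\nonumber\\
C^\dagger u_{k,l}&=\sqrt{\bar c}\,u_{k,l+1}+\cO(1).
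\label{Cu}
\end{align}
The second line of Eq.~(\ref{id}), together with Eq.~(\ref{rel}), gives $xu_{k,l}=-(\Omega/\epsilon)(CB^\dagger+C^\dagger B)u_{k,l}+\cO(1)$. Since $\sqrt n\,h=\cO(1)$, this becomes
\begin{align}
xu_{k,l}={}&-\frac{\Omega\sqrt{\bar c}}{\epsilon}\big(\sqrt{k+1}\,u_{k+1,l-1}+\sqrt k\,u_{k-1,l+1}\big)\nonumber\\
&+\cO(1).
\label{xu}
\end{align}

The third step is to differentiate $z_m$. The derivative contains a large part, due to the motion of the mean fields, which must be removed exactly before any approximation is made. For this purpose we use the leading commutator approximation to the adiabatic gauge potential \cite{Claeys},
\begin{equation}
Y=-[H,\partial_\Omega H]/\epsilon^2=(C^\dagger R-R^\dagger C)/\epsilon^2 .
\end{equation}
Put $\nabla v=\partial_\Omega v-Yv$ for vectors and $\nabla X=\partial_\Omega X-[Y,X]$ for operators. This derivative obeys the Leibniz rule and commutes with taking adjoints. Since $Y$ is a commutator with $H$, we have $PYP=0$, and so $P\partial_\Omega z_m=P\nabla z_m$ exactly. Direct calculation gives
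\begin{equation}
\nabla L=\epsilon E+(\Omega/\epsilon^2)L,\qquad E=-C\xi/\epsilon .
\label{nablaL}
\end{equation}
Note that $\xi$ commutes with $C$ and $C^\dagger$. By Eq.~(\ref{rel}), the operators $EM^{-1}$ and $E^\dagger M^{-1}$ and their adjoints are $\cO(n/\epsilon^3)$. With $\lambda=2\Omega\bar c/\epsilon^4$, Eqs.~(\ref{Cu}) and (\ref{xu}) give
\begin{align}
Eu_{k,l}&=\lambda\big(\sqrt{k+1}\,u_{k+1,l-2}+\sqrt k\,u_{k-1,l}\big)+\cO(\eta),\nonumber\\
E^\dagger u_{k,l}&=\lambda\big(\sqrt{k+1}\,u_{k+1,l}+\sqrt k\,u_{k-1,l+2}\big)+\cO(\eta).
\label{Eu}
\end{align}
A negative second index can arise only when $n\le2m+4$. In that case $n=\cO(1)$ and $\lambda=\cO(\eta)$, so terms proportional to $\lambda$ may be added or dropped freely. This disposes of all boundary terms here and below.

A rescaling of $L$ leaves $G$ unchanged, so the term proportional to $L$ in Eq.~(\ref{nablaL}) drops out of $\nabla G$. The derivative of $d_l$ is fixed by $Ld_l=0$ and by $\langle d_l|\nabla d_l\rangle=0$, which holds because $d_l$ is a real unit vector and $Y$ is real and antisymmetric. We thus have the exact formulas
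\begin{align}
\nabla d_l&=-WM^{-1}Ed_l,\\
\nabla G&=(1-WW^\dagger)E^\dagger M^{-2}B^\dagger+WM^{-1}(E^\dagger-EG).\nonumber
\end{align}
Each $E$ or $E^\dagger$ stands next to an $M^{-1}$. Hence $\nabla G=\cO(n/\epsilon^3)$, and every error $\cO(h)$ contributes $\cO(hn/\epsilon^3)=\cO(\eta)$. For the first term of $\nabla G$ we use Eq.~(\ref{ladder}) in the form $M^{-1}u_{k,l}=u_{k,l}/\sqrt{k+1}+M^{-1}\cO(h)$. Inserting Eq.~(\ref{Eu}) yields
\begin{align}
\nabla d_l&=-\lambda w_{1,l-2}+\cO(\eta),\\
(\nabla G)w_{i,l}&=\lambda\big[(1-\tfrac12\delta_{i0})w_{i,l+2}-w_{i+2,l-2}\big]+\cO(\eta).\nonumber
\end{align}
Induction on $i$, with the Leibniz rule, Eq.~(\ref{Gw}) and $\|G\|\le1$, now gives
\begin{align}
\nabla(G^id_l)={}&\frac\lambda2\big[(2i-1)w_{i-1,l+2}-(2i+2)w_{i+1,l-2}\big]\nonumber\\
&+\cO(\eta).
\label{ind}
\end{align}

These estimates have a simple algebraic meaning. Identify $|j\rangle\otimes u_{k,n-j-k}$ with the Fock state of $j$ quanta of $A$ and $k$ quanta of an ideal boson $\beta$. As in Ref.~\cite{SLL}, introduce the bright polaritons $Q_\pm=(A\pm\beta)/\sqrt2$ and the pair states
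\begin{equation}
e_m=\frac{(Q_+^\dagger Q_-^\dagger)^m}{m!}|0\rangle=\frac{(A^{\dagger2}-\beta^{\dagger2})^m}{2^mm!}|0\rangle .
\end{equation}
On states with at most $2m+2$ quanta, Eq.~(\ref{ladder}) says that $H/\epsilon=Q_+^\dagger Q_+-Q_-^\dagger Q_-+\cO(h)$. Equations (\ref{zm}), (\ref{Gw}) and (\ref{ind}) say that
\begin{equation}
z_m=e_m+\cO(h),\quad \nabla z_m=\frac\lambda2(\beta^2-\beta^{\dagger2})e_m+\cO(\eta).
\end{equation}
Since $PH=0$, the projector $P$ reduces a Fock state with unequal numbers of $Q_+$ and $Q_-$ quanta to $\cO(h)$, whereas $Pe_m=z_m+\cO(h)$. The part of $\beta^2-\beta^{\dagger2}$ that keeps the two numbers equal is $Q_+^\dagger Q_-^\dagger-Q_+Q_-$. The corresponding part of $A^\dagger A$ is $(Q_+^\dagger Q_++Q_-^\dagger Q_-)/2$. As $\lambda h=\cO(\eta)$, we arrive at
\begin{align}
P\partial_\Omega z_m&=\frac\lambda2\big[(m+1)z_{m+1}-mz_{m-1}\big]+\cO(\eta),\nonumber\\
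PA^\dagger Az_m&=mz_m+\cO(h),
\label{conn}
\end{align}
with $z_m=0$ for $m>n/2$. The adiabatic connection is thus a generator of the $SU(1,1)$ algebra of polariton pairs. The two polaritons have opposite energies, so a pair costs no energy and a slow ramp does not suppress its creation.

The connection can be integrated in closed form. Equation (\ref{mean}) gives $d\bar c/d\Omega=-2\Omega\bar c/\epsilon^2$ and $\bar c\,\epsilon^2=nN-\bar c^2$. Therefore
\begin{equation}
r\equiv\int_\Omega^\infty\frac\lambda2\,d\Omega=\int_0^{\bar c}\frac{c\,dc}{2(nN-c^2)}
=-\frac14\ln\Big(1-\frac{\bar c^2}{nN}\Big).
\label{r}
\end{equation}
Along the ramp $r$ grows from $0$ to $-\frac14\ln(1-\nu)$. The errors are small along the whole path, since $h\le\sqrt n/\delta$ and $\int_0^\infty\eta\,d\Omega\le\sqrt n/\delta$.

We now try $\varphi=\sum_{m\le n/2}f_mz_m$ in Eq.~(\ref{par}). By Eq.~(\ref{conn}) the leading terms cancel if
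\begin{equation}
f_m'=r'\,[mf_{m-1}-(m+1)f_{m+1}]-\kappa mf_m .
\label{f}
\end{equation}
A solution with $f_m(0)=\delta_{m0}$ is $f_m=\zeta^m/\mu^{m+1}$, where
\begin{equation}
\mu'=r'\zeta,\qquad \zeta'=r'\mu-\kappa\zeta,
\label{lin}
\end{equation}
with $\mu(0)=1$ and $\zeta(0)=0$. Because ${\rm Re}\,\kappa\ge0$, these equations imply $|\mu|^2-|\zeta|^2\ge1$ and $|\mu|^2+|\zeta|^2\le e^{2r}$. Hence $|f_m|^2\le(1-\sqrt{1-\nu_0})^m$, and the sum over $m$ of $|f_m|$ times any of our polynomials is bounded by a constant. The residual $\rho=P(\varphi'+\kappa A^\dagger A\varphi)$ thus has norm at most a constant times $\eta|\Omega'|+|\kappa|h$. Finally, $\varphi-\psi$ lies in the kernel of $H$, so Eq.~(\ref{par}) gives $(\|\varphi-\psi\|^2)'\le2\|\varphi-\psi\|\,\|\rho\|$. Integrating over $s$ proves our main result,
\begin{equation}
\Big\|\psi-\sum_{m\le n/2}\frac{\zeta^m}{\mu^{m+1}}\,z_m\Big\|\le K(1+|\kappa|)\frac{\sqrt n}{N}.
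\label{thm}
\end{equation}
It holds for all $s$, all $N$ and all $1\le n\le\nu_0N$, with a constant $K$ that depends only on $\nu_0$.

For the resonant, lossless memory we have $\mu=\cosh r$ and $\zeta=\sinh r$, whatever the shape of the ramp. The passage acts on the zero modes as the two-mode squeezer
\begin{equation}
U=e^{r(Q_+^\dagger Q_-^\dagger-Q_+Q_-)},\qquad r=\frac14\ln\frac{N}{N-n}.
\end{equation}
The same proof applies to any fixed initial state $z_{m_0}$, with $K$ depending also on $m_0$, because every column of $U$ solves Eq.~(\ref{f}) and decays geometrically. For the $n$-photon input, $F=1/\cosh^2r+O(\sqrt n/N)$, which is Eq.~(\ref{main}). For example, $F\to8/9$ at $\nu=3/4$, and the limiting fidelity tends to zero as $\nu\to1$. Excitations fail to be stored only in pairs. The probability of finding $n-2m$ atoms in $|c\rangle$ tends to $F(1-F)^m$.

The result is also sharp at low filling. The part of Eq.~(\ref{thm}) orthogonal to $z_0$ gives
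\begin{equation}
\sqrt{1-F}=\frac{\sqrt N-\sqrt{N-n}}{\sqrt N+\sqrt{N-n}}+O\Big(\frac{\sqrt n}{N}\Big),
\end{equation}
since the omitted tail $m>n/2$ has norm $(\tanh r)^{\lfloor n/2\rfloor+1}=O(1/N)$. Thus $1-F\simeq\nu^2/16$ for $1\ll n\ll N$. Sectors with different $n$ are orthogonal and evolve separately. On all superpositions of at most $n_{\max}\le\nu_0N$ photons, the passage therefore differs from the ideal storage map by $O(n_{\max}/N)$ in operator norm. Conversely, if $n_{\max}/N$ stays away from zero, the Fock state with $n=\min(n_{\max},\lfloor N/2\rfloor)$ keeps a finite error. {\it The worst-case fidelity tends to one as $N\to\infty$ if and only if $n_{\max}/N\to0$.}

The same equations show how to remove this limit. From Eq.~(\ref{lin}), $\zeta(s)=\int_0^se^{-\kappa(s-\sigma)}r'(\sigma)\mu(\sigma)\,d\sigma$. For a fixed smooth ramp, integration by parts gives $\zeta=O(1/|\kappa|)$, and hence $\mu=1+O(1/|\kappa|)$. Pair creation is thus suppressed once $|\Delta|T\gg1$ or $\gamma T\gg1$.

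Detuning is a known way of lifting such degeneracies \cite{LK,Brown}, and Eq.~(\ref{gap}) supplies a window in which no other level can reach zero, even at $n=N$. Suppose $(H+\Delta A^\dagger A)v=0$ with $\Delta\ne0$, and split $v=v_e+v_o$ into even and odd $j$. Then $Hv_o=-\Delta A^\dagger Av_e$ and $Hv_e=-\Delta A^\dagger Av_o$. Hermiticity of $H$ gives $\langle v_e|A^\dagger A|v_e\rangle=\langle v_o|A^\dagger A|v_o\rangle$. Using $A^\dagger A\le n$ twice,
\begin{equation}
\Gamma^2\|v_o\|^2\le\Delta^2\|A^\dagger Av_e\|^2\le\Delta^2n^2\|v_o\|^2 .
\end{equation}
If $0<|\Delta|<\Gamma/n$ along the ramp, then $v_o=0$ and $A^\dagger Av_e=0$, so $v$ is the dark state. This state is real and has zero energy, and it acquires no phase. At fixed $0<|\Delta|<\min_s(\Omega^2+g^2)^{1/2}/N$, the adiabatic theorem therefore gives perfect storage of every state of at most $N$ photons as $T\to\infty$.

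We close with the scope of these results. We have assumed couplings of equal strength for all atoms and no loss from the quantized mode. Equation (\ref{thm}) does not cover $\nu=1$, although the zero modes, the gap and the detuning window do. The condition $\Gamma T\gg n^2$ is sufficient for adiabaticity, and we do not claim that it is necessary. At $\kappa=0$ the reversed ramp undoes the squeezing, provided that the pairs, which contain excited atoms and photons, stay coherent during storage. Equation (\ref{main}) refers to the state held in the long-lived quasi-spin wave. Observing it requires $\gamma T\ll1$, and hence long-lived, strongly coupled emitters. The two-photon formula (\ref{two}) offers the simplest test, with $F=2(1+\sqrt6)^2/25\approx0.95$ for two atoms.

\end{document}
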